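# Sharp exceptional set estimates for projections over finite fields of any fixed degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k$, we determine the sharp exponent for the number of exceptional projections of a subset of $\mathbb F_{p^k}^n$, in all dimensions and codimensions. This was known only for $k=1$. The main step reduces projection problems over $\mathbb F_p$ to linear algebra. For $k=1$ we also remove the $p^\varepsilon$ losses from the best known estimate.

## 1. Introduction

Let $K=\mathbb F_q$ with $q=p^k$, and let $1\le m<n$. For an $(n-m)$-dimensional subspace $W\subset K^n$, let $\pi^W:K^n\to K^n/W$ be the quotient map. For $E\subset K^n$, put
$$\operatorname{Exc}(E,N)=\{W:\ |\pi^W(E)|\le N\}.$$
We use the exponents $N=p^\gamma$, $|E|=p^{\beta+\gamma}$ and $\sigma=km-\gamma$.

### Previous results

Chen [C, Theorem 1.2] proved that, for $N<\frac12\min(|E|,q^m)$,
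$$|\operatorname{Exc}(E,N)|\ll q^{m(n-m)}p^{-\max(\beta,\sigma)}.$$
He worked over prime fields, but his proof extends to all $q$. Bright and Gan [BG] and Lund and Zhang [LZ] improved this, for all $q$, in parts of the range $|E|>q^{n-2m}N^2$.

Lewko [L] and, independently, Miao and Xie [MX] proved the sharp Szemerédi–Trotter theorem over $\mathbb F_p$. Combined with Gan's reduction to the plane [G], it gives the sharp estimate for $k=1$ in all dimensions, up to factors $p^\varepsilon$. Lewko's theorem holds in every field. However, its last term involves the characteristic, and it gives no bound for planar projections when $N\ge p$.

### New results

For $\beta,\sigma>0$ define
$$\kappa_k(\beta,\sigma)=\min_{j\mid k}\ j\big(\lceil\beta/j\rceil+\lceil\sigma/j\rceil-1\big),$$
$$c_k(\beta,\sigma)=k\big(\lceil\beta/k\rceil-1\big)\big(\lceil\sigma/k\rceil-1\big)+\min\{\beta+\sigma,\ \kappa_k(\beta,\sigma)\}.$$

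**Theorem 1.** Fix $k,m,n$, $0<\beta\le k(n-m)$ and $0\le\gamma<km$. Put $M=km(n-m)-c_k(\beta,km-\gamma)$.

(a) For every $\varepsilon>0$ there are $\delta,C>0$ such that, for every prime $p$ and every $E\subset\mathbb F_{p^k}^n$ with $|E|\ge p^{\beta+\gamma-\delta}$,
$$|\operatorname{Exc}(E,p^{\gamma+\delta})|\le Cp^{M+\varepsilon}.$$

(b) For every $p$ there are $E$ and $N$ with $|E|\gg p^{\beta+\gamma}$, $N\ll p^\gamma$ and $|\operatorname{Exc}(E,N)|\gg p^M$.

If $\beta>k(n-m)$, there are no exceptional projections. In the plane the exponent is
$$M=\max\Big\{\gamma-\beta,\ \max_{j\mid k}\ j\big(\lfloor\gamma/j\rfloor-\lceil\beta/j\rceil+1\big)\Big\}.\tag{1}$$
For example, a set of $p^5$ points in $\mathbb F_{p^5}^2$ has at most $p^{2+o(1)}$ projections of size at most $p^3$. This is sharp, whereas the estimates quoted above give $O(p^3)$.

Theorem 1 is new for $k\ge2$. Its constants depend on $k$, and we make no claim for fixed $p$ and $k\to\infty$.

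We deduce it from a structure theorem which is new over prime fields too. A *filtration* of an $\mathbb F_p$-vector space is a decreasing family of subspaces $\mathcal F(t)$, $0<t\le1$. Put
$$\|\mathcal F\|=\int_0^1\dim\mathcal F(t)\,dt,\qquad a\oplus b=\min(1,a+b).$$
Let $U$, $V$ and $\mathcal M\subset\operatorname{Hom}(V,U)$ be $\mathbb F_p$-vector spaces of fixed dimensions. For $x\in\mathcal M$, define $\pi_x:U\times V\to U$ by $\pi_x(u,z)=u+xz$.

**Theorem 2.** Along a sequence of primes $p\to\infty$, let $A\subset\mathcal M$ and $E\subset U\times V$ satisfy
$$|A|\ge p^{\alpha-o(1)},\qquad |E|\ge p^{\beta+\gamma-o(1)},\qquad \max_{x\in A}|\pi_xE|\le p^{\gamma+o(1)}.$$
Then along a subsequence there are filtrations $\mathcal A,\mathcal B,\mathcal C$ of $\mathcal M,V,U$ with
$$\|\mathcal A\|\ge\alpha,\qquad\|\mathcal B\|\ge\beta,\qquad\|\mathcal C\|\le\gamma,$$
such that $\mathcal A(a)\mathcal B(b)\subset\mathcal C(a\oplus b)$ for all $a,b\in(0,1]$.

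In Chen's original setting we also obtain an estimate without losses.

**Theorem 3.** There is $C=C(n)$ with the following property. Let $i\ge0$ and $0\le j<m$ be integers. If $E\subset\mathbb F_p^n$, $1\le N\le p^{j+1}/C$ and $|E|\ge Cp^iN$, then
$$|\operatorname{Exc}(E,N)|\le Cp^{m(n-m)-(i+1)(m-j)}\Big(1+\frac{p^{i-j}N^2}{|E|}\Big).$$

Taking $i=\lceil\beta\rceil-1$ and $j=\lfloor\gamma\rfloor$ gives the optimal bound $O(p^M)$ for $k=1$.

### Sources of the method

From [L, MX] we take the use of polynomials in $(x,\,u+xz,\,z)$ with unequal degrees, and their differentiation and Taylor expansion in $x$. Section 2 is in the spirit of the approximate complete intersections of [CP, W, TYZ]. Lemma 7 uses a device from the theory of $F$-singularities [F, BMS]. The linear problem is solved with the linear Kneser theorem [HLX], and the function $\kappa_k$ comes from [EKL]. Theorem 3 follows Gan's strategy of reducing to the plane. It is the only place where we use Lewko's theorem.

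## 2. Framing a finite set

In Sections 2 and 3, $p$ is large and varieties are taken over $\overline{\mathbb F}_p$. Polynomials have coefficients in $\mathbb F_p$ unless stated otherwise. In Lemmas 4 and 5 they may have coefficients in $\overline{\mathbb F}_p$. Let $H_Z(t)$ be the dimension of the space of restrictions to $Z$ of polynomials of degree at most $t$.

We use the following averaging fact.

**(Av)** Given finitely many proper subspaces of a finite $\mathbb F_p$-vector space, some vector lies outside at least half of them.

**Lemma 4.** Let $Z$ be an irreducible affine variety of dimension $r\ge1$, and $S$ a finite set of smooth points of $Z$. Suppose that $f_1,\dots,f_r$ vanish on $S$ and are local parameters on $Z$ at every point of $S$. Let $\deg f_i\le d_i$, where $d_1\le\dots\le d_r$. Then $|S|\le d_1\cdots d_r\deg Z$. Moreover, for every polynomial $g$ not vanishing identically on $Z$,
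$$\sum_{v\in S}\operatorname{ord}_v(g|_Z)\le\deg g\cdot d_2\cdots d_r\deg Z.$$

*Proof.* For general $c_i$, the equations $f_i=c_if_1$ $(i\ge2)$ cut out on $Z$, near $S$, a smooth curve along which $g$ has the same orders as on $Z$. Its components through $S$ have total degree at most $d_2\cdots d_r\deg Z$. Intersect them with $g=0$ and apply Bézout's theorem. The choice $g=f_1$ bounds $|S|$. ∎

**Lemma 5.** (i) Give $D$ variables positive weights. Let $H(t)$ be the dimension of the image of the polynomials of weight at most $t$ in a quotient of the polynomial ring, over any field. Then $H(2t)\le2^DH(t)$.

(ii) If $Z$ is a variety of pure dimension $r$ and $t'\ge t\ge1$ are integers, then $H_Z(t')\gg_r(t'/t)^rH_Z(t)$.

*Proof.* (i) For a monomial order refining the weight, $H$ counts standard monomials. These are closed under taking divisors, and the map $\nu\mapsto\lfloor\nu/2\rfloor$ on exponents is at most $2^D$-to-one.

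(ii) Assume $r\ge1$. By Bertini's theorem, $r$ general polynomials $f_i$ of degree $t+1$ meet each component $Z'$ transversally in $(t+1)^r\deg Z'$ smooth points of $Z$. Let $S$ be the set of all these points. By Lemma 4, a polynomial of degree at most $t$ vanishing on $S$ vanishes on $Z$. So there are $H_Z(t)$ polynomials $g_j$ of degree at most $t$ that are independent on $S$.

The products $f^\nu g_j$ are independent on $Z$. Indeed, in a nontrivial relation $\sum f^\nu P_\nu=0$ with $P_\nu\in\operatorname{span}(g_j)$, take $P_\nu\ne0$ with $|\nu|$ minimal, and expand at a point of $S$ where $P_\nu$ does not vanish. Now count the products with $|\nu|\le(t'-t)/(t+1)$. ∎

Let $h=(h_1,\dots,h_j)$ be polynomials in $D$ variables over a field of characteristic $p$. Split the coordinates as $(w',w'')$, with $j$ coordinates in $w''$, and put
$$J=\det\frac{\partial h}{\partial w''},\qquad \partial_ig=\det\frac{\partial(h,g)}{\partial(w'',w'_i)}.\tag{2}$$
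The derivations $\partial_i$ kill $h$. Where $J\ne0$, the $w'$ are local coordinates on $\{h=0\}$, and $\partial_i$ acts there as $J\,\partial/\partial w_i'$.

**Lemma 6.** Let $S$ be a finite set of zeros of $h$ at which $J\ne0$. Suppose that $g$ has order exactly $r\in[1,p/2]$ on $\{h=0\}$ at every point of $S$. Then, for some $c\in\mathbb F_p^{D-j}$, the polynomial $(\sum c_i\partial_i)^{r-1}g$ has order exactly one on $\{h=0\}$ at half of these points or more.

*Proof.* If $g_r$ is the leading form at a point, then $(c\cdot\nabla)^rg_r=r!\,g_r(c)$. By the Schwartz–Zippel lemma, this is nonzero for at least half of all $c$. ∎

The next lemma allows arbitrary orders.

**Lemma 7.** Let $h_1,\dots,h_j,g$ have degree at most $t\le p^2$ and vanish on $S\subset\mathbb F_p^D$. Suppose that at each point of $S$ the $dh_i$ are independent and $g$ has finite order on $\{h=0\}$. Then some polynomial of degree $O(t)$ has order exactly one on $\{h=0\}$ at $\gg|S|/\log p$ points of $S$.

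*Proof.* The orders are at most $t^D$ by Bézout's theorem. Losing a factor $O(\log p)$, assume that they all lie in $[\mu,2\mu)$, where $\mu\ge1$. Take a power $Q\ge\mu$ of $p$, put $r=\lceil DQ/\mu\rceil$, and write
$$(h_1\cdots h_j)^{Q-1}g^r=\sum_{0\le\nu_i<Q}X^\nu G_\nu^Q.$$
Then $\deg G_\nu\le3Dt$.

At a point of $S$, extend $h$ to local parameters $(h,\xi)$. The completed local ring is free over its subring of $Q$-th powers. One basis consists of the $X^\nu$, and another of the monomials in $(h,\xi)$ with exponents below $Q$. The ideal generated by the $Q$-th roots of the coefficients of an element does not depend on the basis. So we may compute the ideal $(G_\nu)_\nu$ in the second basis.

Modulo $h$, only the terms of $(h_1\cdots h_j)^{Q-1}g(0,\xi)^r$ contribute. A monomial $\xi^\lambda$ of $g(0,\xi)^r$ contributes $\xi^{\lfloor\lambda/Q\rfloor}$ to the generator indexed by $\lambda\bmod Q$, with no cancellation. The order of $g(0,\xi)^r$ lies in $[DQ,4DQ]$. Hence all $G_\nu$ vanish at the point, and one of them has order at most $4D$ on $\{h=0\}$.

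By (Av), some linear combination of the $G_\nu$ has order in $[1,4D]$ at half of the points. Pigeonhole the order and a splitting with $J\ne0$, and apply Lemma 6. ∎

A *frame* for $S\subset\mathbb F_p^D$ is a list of $D$ polynomials that vanish on $S$ and have independent differentials at every point of $S$. If their degrees are at most $d_1,\dots,d_D$, then $|S|\le d_1\cdots d_D$. This can nearly be reversed.

**Lemma 8.** Let $\varepsilon>0$ and $p\ge p_0(D,\varepsilon)$. Every nonempty $S\subset\mathbb F_p^D$ has a subset of size at least $p^{-\varepsilon}|S|$ with a frame whose degree bounds satisfy
$$1\le d_1\le\dots\le d_D\ll p,\qquad d_1\cdots d_D\le p^\varepsilon|S|.$$

*Proof.* Fix a large integer $L$, and put $t_i=\lfloor p^{i/L}\rfloor$ for $0\le i\le L$. With $B=DL(L+1)$, choose a nonempty $S_0\subset S$ minimizing
$$|S_0|^{-B}\prod_{i=0}^LH_{S_0}(t_i).$$
The product lies in $[1,p^{D(L+1)}]$, so $|S_0|\ge p^{-1/L}|S|$. Minimality also gives
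$$H_{S'}(t_i)\ge(|S'|/|S_0|)^BH_{S_0}(t_i)\qquad(S'\subset S_0).\tag{3}$$

We run stages $i=1,\dots,L$. We maintain a set $S'\subset S_0$ and polynomials $h_1,\dots,h_j$ of degree $O(t_i)$ that vanish on $S'$ with independent differentials. Initially $S'=S_0$ and $j=0$. Call $v\in S'$ *loose* if some polynomial of degree at most $t_i$ vanishes on $S'$ but not on the component of $\{h=0\}$ through $v$.

If at least half of the points are loose, use (Av) and Lemma 7 to add a polynomial. Shrink $S'$ accordingly and repeat the stage. This happens at most $D$ times in total.

Otherwise, let $S''$ be the set of points that are not loose, and let $Z$ be the union of their components. Write $j_i$ for the current value of $j$. By Lemma 5(ii),
$$H_{S_0}(t_i)\ge H_{S'}(t_i)\ge H_Z(t_i)\gg p^{(D-j_i)/L}H_{S''}(t_{i-1}).\tag{4}$$
Replace $S'$ by $S''$ and go to the next stage.

Throughout, $S'$ has density at least $(\log p)^{-O_L(1)}$ in $S_0$. At stage $L$, the polynomials $X_r^p-X_r$ make every point loose unless $j=D$. So we end with a frame.

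If $h_r$ was added at stage $i_r$, then $\sum_r(i_r-1)=\sum_i(D-j_i)$. Multiplying the inequalities (4) and using (3) gives
$$\prod_r t_{i_r}\le p^{D/L}(\log p)^{O_L(1)}|S|.$$
Take $L$ large in terms of $D$ and $\varepsilon$. ∎

## 3. Proof of Theorem 2

Write $X\lessapprox Y$ for $X\le p^{o(1)}Y$, uniformly in all points and subsets involved. A subset is *dense* if its proportion is at least $p^{-o(1)}$. It is *negligible* if its proportion is at most $p^{-c}$ for some fixed $c>0$. A subset that is not negligible is dense along a subsequence. We pass to subsequences freely.

### 3.1 The filtrations

For each $x\in A$, do the following.

1. Discard the fibres of $\pi_x|_E$ of size less than $|E|/(2|\pi_xE|)$.
2. View each remaining fibre as a subset of $V$ through the coordinate $z$, and replace it by the subset given by Lemma 8, with $\varepsilon\to0$ slowly.
3. Pigeonhole the degree bounds dyadically. The surviving fibres then have equal size up to $p^{o(1)}$.
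4. Apply Lemma 8 to their image in $U$, and keep the fibres over the resulting subset.

This leaves a dense set $E_x\subset E$. Pigeonhole the degree bounds over $x$, and replace $A$ by a dense subset using Lemma 8.

Now $A$, the fibres of $\pi_x|_{E_x}$, and the sets $\pi_xE_x$ have frames. Their degree bounds are $p^{\alpha_i+o(1)}$, $p^{\beta_i+o(1)}$ and $p^{\gamma_i+o(1)}$ respectively, with fixed exponents in $[0,1]$. The size of each of these sets is the product of its degree bounds, up to $p^{o(1)}$. Hence
$$\sum\alpha_i\ge\alpha,\qquad\sum\beta_i\ge\beta,\qquad\sum\gamma_i\le\gamma.$$

Let $I=\{(x,e):x\in A,\ e\in E_x\}$. For $(x,e)\in I$, let $\mathcal B_{x,e}(b)\subset V$ be the common kernel of the differentials at $e$ of those frame polynomials of its fibre that have $\beta_i<b$. Define $\mathcal C_{x,e}(c)\subset U$ in the same way at the point $\pi_xe$, using $\gamma_i<c$. Then $\|\mathcal B_{x,e}\|=\sum\beta_i$ and $\|\mathcal C_{x,e}\|=\sum\gamma_i$. Define a third filtration by
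$$\mathcal A_{x,e}(a)=\{\xi\in\mathcal M:\ \xi\,\mathcal B_{x,e}(b)\subset\mathcal C_{x,e}(a\oplus b)\text{ for all }b\}.$$
Only the positive $b\in\{\beta_i\}$ matter in this definition, and we may assume there is one.

**Claim.** For each positive $a\in\{\alpha_i\}$, outside a negligible subset of $I$,
$$\dim\mathcal A_{x,e}(a)\ge n_a:=\#\{i:\alpha_i\ge a\}.$$

The Claim gives a pair with $\|\mathcal A_{x,e}\|\ge\sum\alpha_i$, which proves Theorem 2. Suppose that it fails for some $a$ on a dense set $I_0\subset I$.

The frame polynomials of $A$ with $\alpha_i<a$ define a variety that is smooth of dimension $n_a$ along $A$. Let $\Lambda$ be the product of the other degree bounds. The components meeting $A$ have total degree $\lessapprox|A|/\Lambda$. So one of them, $Z$, satisfies
$$|I_0\cap(Z\times E)|\gtrapprox|E|\,\Lambda\deg Z.$$
By Lemma 4, $|A\cap Z|\le\Lambda\deg Z$. Replace $A$ by $A\cap Z$, and restrict $I$ and $I_0$ accordingly. Then $I_0$ is dense in $A\times E$, and Lemma 4 gives
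$$\frac1{|A|}\sum_{x\in A}\operatorname{ord}_x(g|_Z)\lessapprox p^{-a}\deg g\qquad\text{whenever }g|_Z\ne0.\tag{5}$$

As the only component through an $\mathbb F_p$-point, $Z$ is defined over $\mathbb F_p$. Let $R=\mathbb F_p[Z]$, with fraction field $\Omega$ and local rings $(\mathcal O_x,\mathfrak m_x)$. Let $R_t\subset R$ be the image of the polynomials of degree at most $t$. Let $\mathbf x\in\mathcal M\otimes R$ be the generic point of $Z$.

### 3.2 The main proposition

**Proposition 9.** Let $b\in\{\beta_i\}$ be positive and let $I_1\subset I$ be dense. Along a subsequence there are $\varepsilon>0$, a dense $I_2\subset I_1$, a splitting $(w',w'')$ of the coordinates of $U\times V$, and matrices $\Phi_e$ over $\Omega$, such that the following hold for all $(x,e)\in I_2$.

1. Each entry of $\Phi_e$ is a $p$-th power in $\Omega$, lies in $\mathcal O_x$, and is a quotient of two elements of $R_{p^{1-\varepsilon}}$.
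2. The subspace $T_e(x)=\{w''=\Phi_e(x)w'\}$ contains $(-xz,z)$ for every $z\in\mathcal B_{x,e}(b)$.
3. $\pi_xT_e(x)\subset\mathcal C_{x,e}(a\oplus b)$.

*Proof.* Put $c=a\oplus b$. Choose $0<\varepsilon<b/2$ so that $c-2\varepsilon$ exceeds every $\gamma_i<c$ and every $\alpha_i<a$. Put
$$d=\lceil p^{c-2\varepsilon}\rceil,\qquad s=\lceil p^{b-\varepsilon}\rceil,\qquad\text{so that}\quad p^{-a}d\ll p^{-\varepsilon}s.\tag{6}$$

Let $y=u+\mathbf xz$. Say that $G\in R[u,z]=R[y,z]$ has *size at most $t$* if it is a polynomial in $(\mathbf x,y,z)$ of degree at most $td$ in $(\mathbf x,y)$ and at most $ts$ in $z$. In that case $G(e)\in R_{td}$ for all $e\in E$. Call $G$ *admissible* if its size is $\lessapprox1$. Size is subadditive under products. It is not increased by partial differentiation in the coordinates $(u,z)$.

For $x\in A$ put $y_x=u+xz$. Expanding $y=y_x+(\mathbf x-x)z$ gives the following fact.

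**(T)** Modulo $\mathfrak m_x^r$, the monomial $y^\lambda z^\nu$ is an $\mathcal O_x$-combination of monomials $y_x^{\lambda'}z^{\nu'}$ with $|\lambda'|\le|\lambda|$ and $|\nu'|\le|\nu|+r$.

**Step 1: a maximal system of equations.** Let $E_1$ be the dense set of points lying in at least $|I_1|/(2|E|)$ pairs of $I_1$. Let $\rho\ge0$ be the largest integer with the following property. Along some subsequence, there are a dense $E'\subset E_1$ and admissible $F_1,\dots,F_\rho$ that vanish at every $e\in E'$ and have $\Omega$-independent differentials in $(u,z)$ there. Pass to such a subsequence.

After pigeonholing, there is a splitting with $J_e=\det(\partial F/\partial w'')(e)\ne0$ for all $e\in E'$. The formal germ $Y_e$ of $\{F=0\}$ at $e$ is then a graph
$$w''-e''=\phi_e(w'-e')$$
over $\Omega$. Let $\Phi_e$ be the linear part of $\phi_e$. By Cramer's rule, its entries are quotients of elements of $R$ of degree $\lessapprox d$.

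The set $I_1\cap(A\times E')$ is dense. It therefore suffices to prove properties 1–3 outside a negligible subset of it. Maximality of $\rho$ is used in the following form.

**(Max)** Let $t,\mu\lessapprox1$. For $S\subset E'$, let $S^*$ be the set of $e\in S$ such that some $G$ of size at most $t$ vanishes on $S$ but has order less than $\mu$ on $Y_e$. Then $S^*$ is negligible in $E$, uniformly in $S$.

Otherwise $S^*$ would be dense along a subsequence. By (Av) and pigeonholing, a single $G$ would have the same order $r\in[1,\mu)$ at a dense set of points. Lemma 6 would then give an admissible polynomial of order one on $Y_e$ for a dense set of $e$. This contradicts the choice of $\rho$.

**Step 2: property 1.** Let $2\le\mu\lessapprox1$. We show that, for all but negligibly many $(x,e)\in A\times E'$,
$$\operatorname{ord}_xJ_e<s,\quad\text{and the coefficients of $\phi_e$ of degree $<\mu$ lie in }\Omega^p\cap\mathcal O_x.\tag{7}$$
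The first assertion follows from (5) and (6).

Form the derivations (2) from the frame polynomials defining $Z$, using a Jacobian minor that is nonzero on $Z$. They induce derivations of $R$ that span all derivations of $\Omega$. Their common kernel in $\Omega$ is therefore $\Omega^p$.

Let such a derivation $\partial$ act on $R[u,z]$ through the coefficients. Since $\partial y=(\partial\mathbf x)z$ and $\partial\mathbf x$ has degree $O(d)$, each $\partial F_i$ is admissible. It also vanishes on $E'$. By (Max), it has order at least $\mu$ on $Y_e$ for all but negligibly many $e$. Applying $\partial$ to the identity $F|_{Y_e}=0$ gives
$$(\partial F)|_{Y_e}+\frac{\partial F}{\partial w''}\Big|_{Y_e}\,\partial\phi_e=0.$$
Thus $\partial\phi_e$ has order at least $\mu$, and the coefficients in (7) lie in $\Omega^p$.

These coefficients also lie in $J_e^{-2\mu}R$. To see this, substitute $w'-e'=J_e^2\xi$ and $w''-e''=J_e\zeta$, and multiply by the adjugate of $(\partial F/\partial w'')(e)$. The equations become $\zeta=\Psi(\xi,\zeta)$, where $\Psi$ has coefficients in $R$ and vanishes at the origin together with $\partial\Psi/\partial\zeta$. So $\zeta$ is a power series in $\xi$ over $R$.

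The ring $\mathcal O_x$ is a unique factorization domain. If one of our coefficients were not in $\mathcal O_x$, the $p$-th power of a prime of $\mathcal O_x$ would divide $J_e^{2\mu}$. This is impossible when $\operatorname{ord}_xJ_e<s$, because $2\mu s<p$. This proves (7).

**Step 3: property 2.** Fix $x\in A$ and a fibre $S$ of $\pi_x|_{E_x}$. Apply an $\mathbb F_p$-linear functional $\mathcal O_x/\mathfrak m_x^s\to\mathbb F_p$ to the coefficients of some $F_i\in R[u,z]$, and restrict the result to the affine fibre containing $S$. Let $P$ be the span of all the polynomials in $z$ obtained in this way. They vanish on $S\cap E'$, and by (T) they have degree $\lessapprox s$.

Consider the components through $S$ of the variety defined by the frame polynomials of $S$ with $\beta_i<b$. Apply Lemma 4 to a general element of $P\otimes\overline{\mathbb F}_p$. It shows that the components on which $P$ does not vanish identically contain, in total, $\lessapprox sp^{-b}|S|$ points of $S\cap E'$. Summed over all $S$ and $x$, these points give a negligible set of pairs.

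At any other $e\in S\cap E'$, the space $P$ vanishes on the component through $e$, whose tangent space is $\mathcal B_{x,e}(b)$. So for $v=(-xz,z)$ with $z\in\mathcal B_{x,e}(b)$, we have $dF_i(e)v\in\mathfrak m_x^s$ for all $i$. Multiplying by the adjugate gives
$$J_e\,(v''-\Phi_ev')\equiv0\pmod{\mathfrak m_x^s}.$$
If (7) holds, it follows that $v''=\Phi_e(x)v'$.

**Step 4: property 3.** Suppose that property 3 fails on a dense set $I_3$ of pairs satisfying property 1. After pigeonholing, for each $x$ there is a frame polynomial $f_x$ of $\pi_xE_x$, of degree at most $d$, with the following property. Whenever $(x,e)\in I_3$, the differential of $f_x(y_x)$ at $e$ is nonzero on $T_e(x)$.

Write $|I_3|=4\eta|A||E|$. Put $\mu=\lceil C_0/\eta\rceil\lessapprox1$, where $C_0$ is a large constant. Remove from $I_3$ the pairs violating (7) for this $\mu$. The set $S_0$ of points lying in at least $\eta|A|$ remaining pairs is dense.

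Give the variables $y$ and $y_x$ weight $1/d$, and give $z$ weight $1/s$. For $S\subset S_0$, put $S_x=\{e\in S:(x,e)\in I_3\}$ and define three ranks.

- $r(S)$ is the rank over $\Omega$ of evaluation on $S$, for polynomials in $(y,z)$ of weight at most $\mu$.
- $r^+(S)$ is the rank over $\Omega$ of restriction of the same polynomials to the germs $Y_e$, $e\in S$, modulo terms of order at least $\mu$.
- $r_x(S)$ is the rank over $\mathbb F_p$ of evaluation on $S_x$, for polynomials in $(y_x,z)$ of weight at most $2\mu$.

We prove three inequalities, with implied constants depending only on the dimensions.

*(i) $r(S)\le2\eta^{-1}\max_xr_x(S)$.*

Put $r=r(S)$. Choose $r$ points $S'\subset S$ and $r$ monomials of weight at most $\mu$ whose evaluation determinant $\Delta\in R_{r\mu d}$ is nonzero. Fix $x$. By (T), row operations over $\mathbb F_p$ among the rows indexed by $S'\cap S_x$ make all but at most $r_x(S)$ of them vanish modulo $\mathfrak m_x^{\mu s}$. Hence
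$$\operatorname{ord}_x\Delta\ge\mu s\,\big(|S'\cap S_x|-r_x(S)\big).$$
The average of $|S'\cap S_x|$ over $x\in A$ is at least $\eta r$. So (5) and (6) give
$$\eta r-\max_xr_x(S)\le p^{-\varepsilon+o(1)}r\le\eta r/2.$$

*(ii) $\mu\,r_x(S)\ll r^+(S)$.*

By (7), the truncated germs at the points of $S_x$ can be specialized at $x$. On each specialized germ, $f_x(y_x)$ has order exactly one. Choose $r_x(S)$ polynomials $g_j$ of weight at most $2\mu$ that are independent on $S_x$. The products $f_x^ig_j$, $0\le i<\mu$, have weight at most $3\mu$. They are independent on the specialized germs, as one sees from the least $i$ in a relation. Rank does not increase under specialization, so $\mu r_x(S)$ is at most the analogue of $r^+(S)$ for weight $3\mu$. Now apply Lemma 5(i).

*(iii) $r^+(S\setminus S^*)\ll r(S)$, where $S^*$ is as in (Max) with $t=2\mu$.*

Choose $r^+(S\setminus S^*)$ monomials of weight at most $\mu$ that are $\Omega$-independent on the truncated germs at $S\setminus S^*$. Their combinations with coefficients in $R_{\mu d}$ have size at most $2\mu$. By the definition of $S^*$, no nonzero combination vanishes on $S$. Vanishing on $S$ is equivalent to vanishing at $r(S)$ suitable points, and the values lie in $R_{2\mu d}$. Counting dimensions over $\mathbb F_p$ gives
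$$r^+(S\setminus S^*)\dim R_{\mu d}\le r(S)\dim R_{2\mu d}.$$
Apply Lemma 5(i) again.

For $C_0$ large, (i)–(iii) give $r^+(S\setminus S^*)\le\frac12r^+(S)$ for every $S\subset S_0$. We have $r^+(S_0)\le p^{O(1)}$. So $O(\log p)$ iterations, starting from $S_0$, reach a set $S$ with $r^+(S)=0$. Only negligibly many points have been removed, so $S$ is nonempty. But then the constant polynomial $1$ shows that $r^+(S)\ge1$, a contradiction. ∎

### 3.3 Proof of the Claim

Starting from $I_0$, apply Proposition 9 successively for all positive $b\in\{\beta_i\}$, and let $\varepsilon$ be the least of the resulting constants. Fix $e$ such that the set $A'$ of $x$ for which $(x,e)$ survives is dense in $A$.

Write the entries of all the matrices $\Phi_e$ as $\tau_1^p,\tau_2^p,\dots$, with $\tau_i\in\Omega$. For $x\in A'$ we have $\tau_i\in\mathcal O_x$, since $\mathcal O_x$ is normal. Since $x$ is an $\mathbb F_p$-point, $\tau_i(x)=\tau_i(x)^p$.

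For each $b$, let $P_b(\mathsf T,X)$ be the matrix of the map $w'\mapsto\pi_X(w',\Phi_ew')$, with each $\tau_i^p$ replaced by an indeterminate $\mathsf T_i$. Its entries are polynomials over $\mathbb F_p$ of bounded degree. For $x\in A'$, the matrix $P_b(\tau(x),x)$ represents $\pi_x$ on the corresponding space $T_e(x)$.

Let $r_b$ be the rank of $P_b(\tau,\mathbf x)$, and let $\Delta$ be a nonzero minor of that size. Then $\Delta^p$ is the same minor of $P_b(\tau^p,\mathbf x^p)$, with powers taken coordinatewise. Clearing denominators gives a nonzero element of $R_{O(p)}$ with order at least $p$ at every zero of $\Delta$ in $A'$. By (5), these zeros are negligible. We may therefore fix $x\in A'$ such that $P_b(\tau(x),x)$ has rank $r_b$ for every $b$.

Let $g_1,g_2,\dots$ list the minors of size $r_b+1$ of $P_b$, for all $b$. They vanish at $(\tau,\mathbf x)$. With $D=\dim\mathcal M$, we show that
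$$\operatorname{rank}\frac{\partial g}{\partial X}(\tau,\mathbf x)\le D-n_a.\tag{8}$$

Suppose not. Take a general point $x_1\in Z(\overline{\mathbb F}_p)$ and $n_a-1$ general affine linear forms vanishing at $x_1$. Near $x_1$ they cut $Z$ in an irreducible curve $\Gamma$. Together with $D-n_a+1$ suitable $g_i$, they form a system of $D$ equations whose Jacobian in $X$ is invertible at $(\tau(x_1),x_1)$.

Let $\widetilde\Gamma$ be the smooth projective model of $\Gamma$. By property 1, each $\tau_i^p$ has at most $p^{1-\varepsilon}\deg\Gamma$ poles on $\widetilde\Gamma$, counted with multiplicity. So the least common polar divisor $\Pi$ of the $\tau_i$ satisfies
$$\deg\Pi\ll p^{-\varepsilon}\deg\Gamma.$$
For a constant $C$, our $D$ equations are sections of the globally generated line bundle $\mathcal O(C\Pi)\boxtimes\mathcal O(C)$ on $\widetilde\Gamma\times\mathbb P^D$. By the Jacobian condition, the graph of $\widetilde\Gamma\to\mathbb P^D$ is a component of their common zero set. Intersecting with the hyperplane class of $\mathbb P^D$, Bézout's inequality gives
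$$\deg\Gamma\le DC^D\deg\Pi\ll p^{-\varepsilon}\deg\Gamma.$$
This is false for large $p$, which proves (8).

Specialize (8) at $x$. We obtain a subspace of $\mathcal M$, of dimension at least $n_a$, of directions $\xi$ along which every $g_i(\tau(x),\cdot)$ has zero derivative at $x$.

At a matrix of rank $r$, a direction along which all minors of size $r+1$ have zero derivative maps the kernel into the image. Here the derivative of $\pi_X$ along $\xi$ is $(u,z)\mapsto\xi z$. By property 2, the kernel contains $(-xz,z)$ for $z\in\mathcal B_{x,e}(b)$. By property 3, the image lies in $\mathcal C_{x,e}(a\oplus b)$. Hence $\xi\in\mathcal A_{x,e}(a)$.

Thus $\dim\mathcal A_{x,e}(a)\ge n_a$, contradicting $(x,e)\in I_0$. This proves the Claim and Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1 The linear problem

Dimensions in this section are over $\mathbb F_p$. Let $L$ be a finite field of degree $k$. Let $X,Y\subset L$ be nonzero subspaces, and let $XY$ be the span of their products. The theorem of Hou, Leung and Xiang [HLX] states that
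$$\dim XY\ge\dim X+\dim Y-\dim F,$$
where $F$ is the subfield stabilizing $XY$. Applying it to $FX$ and $FY$ gives
$$\dim XY\ge\kappa_k(\dim X,\dim Y).\tag{9}$$

**Lemma 10.** Let $p\ge3$. Let $\mathcal A\subset L^{m\times n'}$, $\mathcal B\subset L^{n'}$ and $\mathcal C\subset L^m$ be $\mathbb F_p$-subspaces with $\mathcal A\mathcal B\subset\mathcal C$. Suppose that $\dim\mathcal B\ge\beta$ and $\operatorname{codim}\mathcal C\ge\sigma$, where $\beta,\sigma$ are positive integers. With $h=\lceil\beta/k\rceil$ and $l=\lceil\sigma/k\rceil$,
$$\operatorname{codim}\mathcal A\ge k(h-1)(l-1)+\kappa_k(\beta,\sigma).$$

*Proof.* Use the trace pairings. Choose $P\subset\mathcal B$ of dimension $\beta$ and $Q\subset\mathcal C^\perp$ of dimension $\sigma$. Then $\mathcal A$ is orthogonal to all matrices $vz^{\mathsf T}$ with $v\in Q$ and $z\in P$. It suffices to bound the dimension of their span from below.

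A random $L$-linear map to $L^h$ kills a given nonzero vector with probability $|L|^{-h}$. So some such map is injective on $P$. Likewise, some $L$-linear map to $L^l$ is injective on $Q$. These maps do not increase the dimension of the span. We may thus assume $P\subset L^h$ and $Q\subset L^l$.

Let $\mathcal N\subset L^{l\times h}$ be the orthogonal complement of the span. Put
$$\beta'=\beta-k(h-1),\qquad\sigma'=\sigma-k(l-1),\qquad r=k-\kappa_k(\beta',\sigma')<k.$$
For nonzero $z_0\in L^h$ and $v_0\in L^l$, we have $\dim(P\cap Lz_0)\ge\beta'$ and $\dim(Q\cap Lv_0)\ge\sigma'$. By (9), the map $x\mapsto v_0^{\mathsf T}xz_0$ therefore has rank at most $r$ on $\mathcal N$.

Suppose that $\mathcal N$ has a subspace of dimension $r+1\le k$. It contains fewer than $|L|/2$ one-dimensional subspaces. For random $(v_0,z_0)$, each of them is killed with probability less than $2/|L|$. So some choice of $(v_0,z_0)$ gives a map that is injective on this subspace, a contradiction.

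Hence $\dim\mathcal N\le r$, and the span has dimension at least
$$k(hl-1)+\kappa_k(\beta',\sigma')=k(h-1)(l-1)+\kappa_k(\beta,\sigma).\qquad∎$$

### 4.2 The upper bound

Suppose that (a) fails for some $\varepsilon$. Then there are counterexamples with $\delta\to0$ and $p\to\infty$.

Every $W$ is complementary to some coordinate $m$-plane. Losing a factor $\binom nm$, we may assume that the exceptional subspaces are the kernels of maps $\pi_x$ with $x\in K^{m\times(n-m)}$. Apply Theorem 2 with $U=K^m$, $V=K^{n-m}$, $\mathcal M=K^{m\times(n-m)}$ and $\alpha=M+\varepsilon$. Fix one odd prime $p$ for which the filtrations exist.

Let $\ell>k$ be a prime and write $\mathbb F_{p^\ell}=\mathbb F_p(\theta)$. Then $L=K\otimes_{\mathbb F_p}\mathbb F_{p^\ell}$ is a field of degree $k\ell$. For each of the three filtrations, put
$$\widetilde{\mathcal F}=\bigoplus_{i=1}^\ell\mathcal F(i/\ell)\,\theta^{i-1},\qquad\text{so that}\quad\dim\widetilde{\mathcal F}=\ell\|\mathcal F\|+O(1).$$

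We have $\widetilde{\mathcal A}\widetilde{\mathcal B}\subset\widetilde{\mathcal C}$. Indeed, if $i+j-1\le\ell$, the product of the $i$-th and $j$-th summands lies in the $(i+j-1)$-th summand of $\widetilde{\mathcal C}$. Otherwise it lies in $\mathcal C(1)\otimes\mathbb F_{p^\ell}\subset\widetilde{\mathcal C}$.

Apply Lemma 10 over $L$, with integers $\beta_\ell\le\ell\beta$ and $\sigma_\ell\le\ell\sigma$ that are within $O(1)$ of these bounds. For large $\ell$ and $j\mid k$, we have $\lceil\beta_\ell/(j\ell)\rceil=\lceil\beta/j\rceil$, and likewise for $\sigma$. So in $\kappa_{k\ell}(\beta_\ell,\sigma_\ell)$, the divisors $j\ell$ contribute the minimum $\ell\kappa_k(\beta,\sigma)$. The remaining divisors $j\mid k$ contribute $\ell(\beta+\sigma)+O(1)$. Therefore
$$\ell\big(km(n-m)-\alpha\big)\ge\ell\,c_k(\beta,\sigma)-O(1).$$
Letting $\ell\to\infty$ gives $\alpha\le M$, a contradiction. ∎

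### 4.3 Sharpness

First let $n=2$, so that $M$ is given by (1). We construct $A_0,B_0,C_0\subset K$ with
$$|A_0|\gg p^M,\qquad|B_0|\gg p^\beta,\qquad|C_0|\gg p^\gamma,\qquad|C_0+A_0B_0|\ll p^\gamma.$$
Then $E=C_0\times B_0$ has small projection $\pi_xE$ for every $x\in A_0$.

For $j\mid k$, write $K=\mathbb F_{p^j}(\theta)$. Let $P_r$ be the $\mathbb F_{p^j}$-span of $1,\dots,\theta^{r-1}$, with $P_0=0$. Put $i=\lceil\beta/j\rceil$ and $i'=\lfloor\gamma/j\rfloor$. The term $j=k$ of (1) is zero, so we need only treat the case $i\le i'+1$. Take $A_0=P_{i'-i+1}$ and $B_0=P_i$, and let $C_0$ be a union of $\lfloor p^{\gamma-ji'}\rfloor$ cosets of $P_{i'}$. This realizes the $j$-th term of (1).

Suppose that $\gamma-\beta$ exceeds all these terms. Take $j=1$, and write $\beta=i-1+\beta_0$ and $\gamma=i'+\gamma_0$. Then $0<\beta_0<\gamma_0<1$ and $i\le i'+1$. With $[t]=\{0,1,\dots,\lfloor t\rfloor\}$, take
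$$A_0=P_{i'-i+1}+\theta^{i'-i+1}[p^{\gamma_0-\beta_0}],\quad B_0=P_{i-1}+\theta^{i-1}[p^{\beta_0}],\quad C_0=P_{i'}+\theta^{i'}[p^{\gamma_0}].$$

For general $n$ and $m$, put $h=\lceil\beta/k\rceil$ and $l=\lceil\sigma/k\rceil$. Take the planar sets for the parameters $\beta'=\beta-k(h-1)$ and $\gamma'=\gamma-k(m-l)$. Let
$$E=\big(C_0\times\{0\}^{l-1}\times K^{m-l}\big)\times\big(B_0\times K^{h-1}\times\{0\}^{n-m-h}\big).$$
Then $|E|\gg p^{\beta+\gamma}$. Consider the matrices $x$ whose upper left $l\times h$ block is zero, apart from the entry $x_{11}\in A_0$. Each has $|\pi_xE|\ll p^\gamma$. There are $q^{m(n-m)-hl}|A_0|\gg p^M$ of them, because
$$c_k(\beta,\sigma)=k(hl-1)+c_k(\beta',k-\gamma').$$
This proves (b). ∎

## 5. Proof of Theorem 3

We use Lewko's theorem [L, Theorem 1]: any $P$ points and $L$ lines in $\mathbb F_p^2$ have at most $3(PL)^{2/3}+P+L+PL/p$ incidences. Constants in this section depend on $n$, and we may assume that $p$ is large.

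**Lemma 11.** There is $c>0$ such that the following holds for every integer $j\ge0$. If $E\subset\mathbb F_p^n$ and $N\le c\min(p^{j+1},|E|)$, then the set $\Theta$ of one-dimensional subspaces $\theta$ with $|\pi^\theta E|\le N$ satisfies
$$|\Theta|\ll p^j+N^2/|E|.$$

*Proof.* Assume $|\Theta|\ge2$. Then $|E|\le pN\le cp^{j+2}$. By Cauchy–Schwarz, each $\theta\in\Theta$ is the direction of at least $|E|^2/(2N)$ ordered pairs of distinct points of $E$. So $|\Theta|\le2N\le2cp^{j+1}$.

A random linear map to $\mathbb F_p^{j+2}$ identifies two given points with probability $p^{-j-2}$. It makes two given directions dependent with probability at most $2p^{-j-1}$. So some such map keeps half of the points distinct, and half of the directions nonzero and distinct. It does not enlarge projections. We may therefore assume $n=j+2$.

Choose $e\in E$, $\theta\in\Theta$ and a two-dimensional subspace $V\supset\theta$ uniformly at random. Let $r_V$ be the number of members of $\Theta$ in $V$. Each of the following fails with probability at most $1/10$.

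- $E\cap(e+V)$ meets at most $N'=10(1+Np^{-j})$ lines parallel to $\theta$. This follows from Markov's inequality.
- $|E\cap(e+\theta)|\ge|E|/(10N)$.
- $r_V\ge|\Theta|/(20p^j)$. Here $V$ is chosen with probability proportional to $r_V$, and the mean of $r_V$ over all $V$ is at least $|\Theta|/(2p^j)$.

So there is a plane $e+V$, containing $P$ points of $E$ and $r=r_V$ directions, in which at least $Pr/2$ pairs $(e,\theta)$ satisfy all three conditions. These pairs are incidences with $L$ lines, where
$$L\le\min\{rN',\ 10PrN/|E|\}.$$
For small $c$, the terms $L$ and $PL/p$ in Lewko's bound total at most $Pr/4$. Hence either $r\ll1$, or
$$Pr^3\ll L^2\ll Pr^2N'N/|E|.$$
In both cases $|\Theta|\ll p^jr\ll p^j+N^2/|E|$. ∎

Put $\lambda=p^{j-m}\le1/p$. We show by induction on $n\ge m$ that, under the hypotheses of Theorem 3, a uniformly random $W$ satisfies
$$\Pr\big[|\pi^WE|\le N\big]\ll\lambda^{i+1}\big(1+p^{i-j}N^2/|E|\big).\tag{10}$$
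For $n=m$ the probability is zero. For $i=-1$ the inequality is trivial.

Let $n>m$, let $C'$ be the constant for $n-1$, and put $v=n-m-1$. Generate $W$ by choosing a random one-dimensional subspace $\theta$ and then a random subspace of $\mathbb F_p^n/\theta$. Put $X=|\pi^\theta E|\ge|E|/p$. Only the $\theta$ with $X\le p^vN$ contribute to (10).

For $t\le t_0:=\min(p^vN,c|E|)$, Lemma 11 with $j+v$ in place of $j$ gives
$$\Pr[X\le t]\ll\lambda\big(1+p^{-j-v}t^2/|E|\big).\tag{11}$$
Summing dyadically over $|E|/p\le t\le t_0$ and using $N\le p^{j+1}$, we get
$$\mathbb E[X^{-1};\,X\le t_0]\ll\lambda p/|E|,\qquad\text{and hence}\qquad\mathbb E[X^{-1};\,X\le p^vN]\ll1/|E|.\tag{12}$$

If $X\ge C'p^iN$, apply the induction hypothesis to $\pi^\theta E$ with the same $i$. By (12), these $\theta$ contribute at most a constant times the right side of (10).

The remaining $\theta$ have $X\le t_1:=\min(C'p^iN,p^vN)$. For $C$ large we have $t_1\le t_0$ and $X\ge C'p^{i-1}N$. By the induction hypothesis with $i-1$, and by (12), they contribute
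$$\ll\lambda^i\big(\Pr[X\le t_1]+\lambda p^{i-j}N^2/|E|\big).$$
Since $t_1^2\le C'p^{i+v}N^2$, estimate (11) now gives (10). Finally, multiply by the number $O(p^{m(n-m)})$ of subspaces $W$. ∎
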